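\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\def\Z{\mathbb{Z}}
\def\ol{\overline}
\def\<{\langle}
\def\>{\rangle}
\def\G{\Gamma}
\def\b{\beta}
\def\cP{\mathcal{P}}

\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}
\title[Collins' Theorem for one-relator products]{A short proof of Collins' Theorem for one-relator products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Locally indicable, one-relator product, Magnus subgroup, left order}
\subjclass[2020]{Primary 20F65. Secondary 20E06, 20E08, 20F60}

\begin{abstract}
Howie and Short extended Collins' theorem on intersections of conjugates of Magnus subgroups to one-relator products of locally indicable groups. We give a short proof of their result, and of its stronger form for proper powers, using a left order, cycles in a coset graph, and an action on a tree.
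\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Much of the theory of one-relator groups rests on their \emph{Magnus subgroups}, each generated by a subset of the generators that omits some letter of the relator. These subgroups are free \cite{M}, and they are the edge groups of the splittings used in inductive arguments, so it is important to know how their conjugates meet; see the survey \cite{LN}. Collins described the intersection of two Magnus subgroups in \cite{C1}, and went on to prove the following. (For us the trivial group is cyclic.)

\begin{thm}[\cite{C2}]\label{Collins}
Let $M_1,M_2$ be Magnus subgroups of a one-relator group. Then $M_1\cap g^{-1}M_2g$ is cyclic for every $g\notin M_2M_1$.
\end{thm}

A group is \emph{locally indicable} if each of its finitely generated subgroups other than $1$ maps onto $\Z$. Many facts about one-relator groups remain true when the free group is replaced by a free product of such groups. In that setting Brodski\u\i\ \cite{B84} dealt with intersections of conjugates of single factors, Howie \cite{H05} extended \cite{C1}, and Howie and Short \cite{HS} extended Theorem \ref{Collins}. Our purpose is to give a new proof of the two main results of \cite{HS}, which are as follows.

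\begin{thmA}\label{main}
Let $F$ be the free product of locally indicable groups $G_\lambda$ $(\lambda\in\Lambda)$, let $R\in F$ be cyclically reduced of length at least $2$, and put $G=F/\<\<R\>\>$. For arbitrary subsets $I,J\subseteq\Lambda$, write $H$ and $K$ for the images in $G$ of $\ast_{i\in I}G_i$ and $\ast_{j\in J}G_j$. If $g\in G$ and $H\cap g^{-1}Kg$ is not cyclic, then $g\in KH$.
\end{thmA}

\begin{thmA}\label{torsion}
With the same notation, suppose that $R$ is a proper power in $F$. If $g\in G$ and $H\cap g^{-1}Kg\ne1$, then $g\in KH$.
\end{thmA}

The proof of Theorem \ref{main} in \cite{HS} is an induction on the complexity of a $2$-complex. It passes to infinite cyclic covers, applies Brodski\u\i's theorem on conjugates of factors repeatedly, and ends with a detailed analysis of rectangular and annular pictures. The proof below needs none of these steps, and makes no use of planarity.

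Apart from standard facts on free products and groups acting on trees, we quote three classical results, all of which are also used in \cite{HS}. In each, $A$ and $B$ are locally indicable and $W\in A*B$ is cyclically reduced of length at least $2$.

\begin{thm}[Freiheitssatz, \cite{B84,H81,S}]\label{Frei}
The factors $A$ and $B$ embed naturally in $(A*B)/\<\<W\>\>$.
\end{thm}

\begin{thm}[{\cite[Corollary 3.4]{H82}}]\label{Wein}
If $u$ is a product of some, but not all, consecutive syllables of $W$, then $u\notin\<\<W\>\>$.
\end{thm}

\begin{thm}[{\cite[Theorem 4.2]{H82}, \cite{BH}}]\label{order}
If $W$ is not a proper power, then $(A*B)/\<\<W\>\>$ is locally indicable. It therefore has a total order invariant under left multiplication.
\end{thm}

Several of the ideas that we use have appeared before. Singling out extremal edges of the relator by means of an order is central to \cite{HS}, and is also found in \cite{DH,HW,LW}. Lemma \ref{top} is the usual leading-term argument for such edges. Our \emph{bridges} are a variant of the up-down connections of \cite[\S6]{HS}, and, as in \cite[\S3]{HS}, the torsion case ends by shortening a path across a cell. The deletion of order-extremal edges from a tree recalls the work of Mineyev \cite{Mi} and Dicks \cite{D} on the Hanna Neumann conjecture. The steps that we believe to be new are Proposition \ref{shift} and the argument of \S\ref{completion}. Together they replace \S\S4--8 of \cite{HS}.

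In \S\ref{prelims} we restate both theorems in terms of a graph on which $G$ acts, and assign heights to its edges. Theorem \ref{torsion} is proved in \S\ref{torsioncase}. In \S\ref{plan} we give a criterion for a stabiliser to be cyclic, and in \S\ref{completion} we deduce Theorem \ref{main} from it.

\section{Preliminaries}\label{prelims}

\subsection{Reformulation}

After conjugating $R$, we may write $R=Z^m$ with $m\ge1$, where $Z=z_1\cdots z_n$ is not a proper power, $n\ge2$, $1\ne z_i\in G_{\lambda_i}$ and $\lambda_i\ne\lambda_{i+1}$ (subscripts modulo $n$). We say that the indices $\lambda_i$ \emph{occur in $R$}. Put $\ol G=F/\<\<Z\>\>$, and let $\pi:G\to\ol G$ be the quotient map.

Free products of locally indicable groups are locally indicable, by the Kurosh subgroup theorem. So we may apply Theorems \ref{Frei}--\ref{order} after collecting the factors of $F$ into two sets. In particular $\ol G$ has a left-invariant total order $<$, which we fix. Moreover,
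\begin{equation}\label{embeds}
\text{if an index outside $I$ occurs in $R$, then $\ast_{i\in I}G_i$ embeds in $\ol G$.}
\end{equation}
(This is Theorem \ref{Frei}, unless no index in $I$ occurs in $R$, in which case the subgroup is a free factor of $\ol G$.) Thus we may regard each $G_\lambda$ as a subgroup of $G$.

Let $\G$ be the connected graph with vertex set $G\sqcup\bigsqcup_{\lambda}G/G_\lambda$ and edge set $G\times\Lambda$, in which the edge $(x,\lambda)$ runs from $x$ to $xG_\lambda$. We call $\lambda$ the \emph{type} of this edge. The group $G$ acts on $\G$ on the left, and the action is free and transitive on the edges of each type.

An \emph{$I$-component} of $\G$ is a component of the subgraph formed by the vertices in $G$ and the closed edges with type in $I$. Translates of $I$-components are $I$-components, and two $I$-components that meet are equal. We shall prove the following.

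\begin{thm}\label{graph}
Let $S$ be an $I$-component and $T$ a $J$-component of $\G$, with $S\cap T=\emptyset$. Then the group $L=\{x\in G: xS=S,\ xT=T\}$ is cyclic. If $m>1$, it is trivial.
\end{thm}

To deduce Theorems \ref{main} and \ref{torsion}, take the components with $1\in S$ and $g^{-1}\in T$. Their sets of vertices in $G$ are $H$ and $g^{-1}K$, so their common stabiliser is $H\cap g^{-1}Kg$. If they share a vertex $xG_\lambda$, then $\lambda\in I\cap J$ and they also share $x$. So if they meet at all, then $H\cap g^{-1}K\ne\emptyset$, that is, $g\in KH$.

\subsection{Cells}

All chains have integer coefficients and finite support, and we regard an edge path also as a $1$-chain. Starting at $x\in G$, a letter $y\in G_\lambda$ determines the path $x$, $xG_\lambda$, $xy$, whose chain is $(x,\lambda)-(xy,\lambda)$. A word in such letters therefore determines a path from $x$. The chain of this path depends only on $x$ and on the element of $F$ that the word represents.

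Let $\rho$ be the loop determined by $R$, starting at $1$. The action of $Z$ rotates $\rho$ through $1/m$ of its length. A \emph{cell} is a coset $\b=x\<Z\>$ in $G$. Its \emph{boundary} $\partial\b$ is the loop $x\rho$, considered without base point, and its \emph{height} is $h(\b)=\pi(x)\in\ol G$. A \emph{$2$-chain} is an integer combination of cells.

\begin{lem}\label{cells}
\begin{enumerate}
\item[(a)] Every cycle in $\G$ is the boundary of a $2$-chain.
\item[(b)] The boundary of a cell traverses no edge twice, and the stabiliser of the cell acts on it as a rotation group of order $m$.
\item[(c)] Distinct cells with a common edge have distinct heights.
\end{enumerate}
\end{lem}

\begin{proof}
A cycle is a sum of loops based at vertices in $G$. Each of these is determined by a word representing a product of conjugates $uR^{\pm1}u^{-1}$ in $F$. Starting at $x$, such a conjugate has chain $\pm xu\rho$. This proves (a).

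Fix $\lambda$ occurring in $R$, and regard $R$ as a cyclic word in the free product of $G_\lambda$ and $\ast_{\mu\ne\lambda}G_\mu$. The loop $\rho$ traverses one edge $(y,\lambda)$ for each break between syllables of this cyclic word, where $y$ is the prefix of $R$ ending at that break. These are all its edges of type $\lambda$. By Theorem \ref{Wein}, applied to cyclic permutations of $R$, different breaks give different elements $y\in G$. This proves (b).

By Theorem \ref{Wein} applied to cyclic permutations of $Z$, two such prefixes $y,y'$ satisfy $\pi(y)=\pi(y')$ only if $y'\in\<Z\>y$. Now suppose that $x\<Z\>$ and $x'\<Z\>$ have the same height and share the edge $(xy,\lambda)=(x'y',\lambda)$. Then $\pi(y)=\pi(y')$, so $x=x'y'y^{-1}\in x'\<Z\>$. This proves (c).
\end{proof}

\subsection{Heights and top edges}

An edge $e$ whose type occurs in $R$ lies on a finite, non-empty set of cells. By Lemma \ref{cells}(c), exactly one of these, say $\b$, is lowest. We put $h(e)=h(\b)$, and call $e$ a \emph{top edge} of $\b$. The other edges $(x,\lambda)$ lie on no cell, and we give them height $\pi(x)$. In all cases
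$$h(xe)=\pi(x)h(e)\qquad(x\in G).$$
No edge of a cell is higher than the cell. The height of a non-zero chain is the greatest height in its support, and $h(0)=-\infty$.

Since $G$ is transitive on cells, and free and transitive on the edges of each type, \emph{a cell has exactly $m$ top edges of each type occurring in $R$, and these form one orbit under its stabiliser}.

\begin{lem}\label{top}
Let $c$ be a $2$-chain, let $\b$ be a cell with $h(\b)\ge h(c)$, and let $r$ be the coefficient of $\b$ in $c$. Then each top edge of $\b$ has the same coefficient in $\partial c$ as in $r\,\partial\b$. Consequently $h(\partial c)=h(c)$, and every non-zero cycle contains edges of all the types that occur in $R$.
\end{lem}

\begin{proof}
Any other cell containing a top edge of $\b$ is strictly higher than $\b$, so does not appear in $c$. For the consequences, take $\b$ to be a highest cell of $c$ and use Lemma \ref{cells}(a),(b).
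\end{proof}

\subsection{A shortest path, and a reduction}\label{shortest}

Let $S,T,L$ be as in Theorem \ref{graph}. Fix a shortest path $q$ from $S$ to $T$, with initial vertex $v$, terminal vertex $w$ and length $|q|$. It meets $S$ only in $v$ and $T$ only in $w$. Every path from $S$ to $T$ has at least $|q|$ edges outside $S\cup T$.

For $l\in L$, choose simple paths $\sigma$ in $S$ from $lv$ to $v$ and $\tau$ in $T$ from $w$ to $lw$, and put
$$P=\sigma\, q\,\tau .$$
Then $P$ is a simple path with the same endpoints as $lq$, so $P-lq$ is a cycle.

Suppose first that every index occurring in $R$ belongs to $I$. The first edge $e$ of $q$ meets $S$ but is not in $S$, so its type is outside $I$. Hence $e$ lies on no cell, and has coefficient $0$ in the cycle $P-lq$. It follows that $lq$ traverses $e$. But the only edge of $lq$ that meets $S$ is $le$, so $le=e$ and $l=1$. Thus $L$ is trivial. The same argument applies with $J$ in place of $I$.

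From now on we may therefore assume that
\begin{equation}\label{ab}
\text{some indices $a\notin J$ and $b\notin I$ occur in $R$}
\end{equation}
(possibly $a=b$). Then $S$ and $T$ are trees, by Lemma \ref{top}. Also $\pi$ is injective on $L$, by \eqref{embeds}, because $L$ is conjugate into $H$.

\begin{lem}\label{onP}
Let $1\ne l\in L$. After replacing $l$ by $l^{-1}$ if necessary, there is a cell $\b$ with $h(\b)=h(P)$ whose top edges are all traversed by $P$, either all in the direction of $\partial\b$ or all in the opposite direction.
\end{lem}

\begin{proof}
Since $\pi(l)\ne1$, we may assume that $h(lq)=\pi(l)h(q)<h(q)$. Write $P-lq=\partial c$. As $h(q)\le h(P)$, every edge of height at least $h(P)$ has the same coefficient in $\partial c$ as in $P$. Hence $h(c)=h(\partial c)=h(P)$. Now apply Lemma \ref{top} to a highest cell $\b$ of $c$.
\end{proof}

\section{The Torsion Case: Proof of Theorem \ref{torsion}}\label{torsioncase}

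Suppose that $m>1$ and $L\ne1$, and take $P$ and $\b$ as in Lemma \ref{onP}. We shall use a rotation of $\b$ to find a path from $S$ to $T$ that is shorter than $q$.

Let $k$ be the number of indices occurring in $R$, so that $\b$ has $N=km$ top edges. List them as $e_1,\dots,e_N$ in the order, and with the directions, in which $P$ traverses them:
$$P=P_0\,e_1\,P_1\,e_2\cdots e_N\,P_N .$$
Orient the boundary of $\b$ to agree with these directions.

We claim that $e_1,\dots,e_N$ is also their cyclic order around $\b$. For $1\le i<N$, let $Q_i$ be the arc of the oriented boundary from the end of $e_i$ to the start of $e_{i+1}$. Then $P_i-Q_i$ is a cycle of height at most $h(\b)$, in which $e_i$ has coefficient $0$. By Lemma \ref{top}, every top edge of $\b$ has coefficient $0$ in this cycle. Since $P_i$ contains no top edge of $\b$, neither does $Q_i$. This proves the claim.

It follows that some rotation $x$ in the stabiliser of $\b$ satisfies $xe_{i+k}=e_i$ for all $i$ (subscripts modulo $N$), and that any $k$ consecutive edges $e_i$ include one of each type occurring in $R$. Now $\sigma$ has no edge of type $b$, so $e_k$ is not in $\sigma$. Likewise $\tau$ has no edge of type $a$, so $e_{N-k+1}$ is not in $\tau$. As $m>1$ we have $k+1\le N-k+1$, and so $e_kP_ke_{k+1}$ is a subpath of $q$.

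The translate $xP_k$ runs from the end of $xe_k=e_N$ to the start of $xe_{k+1}=e_1$. Hence
$$P_0\,(xP_k)^{-1}\,P_N$$
is a path from $S$ to $T$. Its number of edges outside $S\cup T$ is at most the number of edges of $q$ that lie in $P_0$, $P_k$ or $P_N$. This is less than $|q|$, since $e_k$ is not counted. The contradiction proves Theorem \ref{graph} for $m>1$, and with it Theorem \ref{torsion}. \hfill$\square$

\section{Plan of the proof of Theorem \ref{main}, and first step}\label{plan}

It remains to treat the case $m=1$. Here $G=\ol G$ is left ordered, and we identify each cell with its height, an element of $G$.

We first show that the common stabiliser of two disjoint connected subgraphs is cyclic, provided that no cell has all its top edges in their union. The pair $S,T$ may fail this condition. In \S\ref{completion} we repair this by deleting one $L$-orbit of edges from $S$.

\begin{prop}\label{shift}
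Let $m=1$, and let $U,V$ be disjoint, non-empty, connected subgraphs of $\G$. Suppose that every cell has a top edge outside $U\cup V$. Then the group $M=\{x\in G:xU=U,\ xV=V\}$ is cyclic.
\end{prop}

\begin{proof}
Assume that $M\ne1$. For a $2$-chain $c$, let $\partial_0c$ be the result of deleting from $\partial c$ the edges of $U\cup V$. By Lemma \ref{top} and the hypothesis,
\begin{equation}\label{height}
h(\partial_0c)=h(c).
\end{equation}
Take a path from $U$ to $V$, and let $p_0$ be its chain with the edges of $U\cup V$ deleted. Let $\cP$ be the set of all chains $p_0+\partial_0c$. Any two paths from $U$ to $V$ can be joined up to a cycle by paths in $U$ and in $V$. So $\cP$ does not depend on the path chosen, by Lemma \ref{cells}(a), and is therefore $M$-invariant. Also $0\notin\cP$. Otherwise some $1$-chain in $U\cup V$ would have as its boundary a vertex of $V$ minus a vertex of $U$, which is impossible as $U$ and $V$ are disjoint.

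\smallskip\noindent
\emph{Lowering a chain.} Let $p\in\cP$ and put $\b=h(p)$. We claim that there is a unique integer $r$ such that
$$p':=p-r\,\partial_0\b$$
is lower than $p$. Choose $l\in M$ with $l\b<\b$, so that $h(lp)<\b$, and write $p-lp=\partial_0c$. Then $h(c)=\b$ by \eqref{height}. If $r$ is the coefficient of $\b$ in $c$, then
$$p-r\,\partial_0\b=lp+\partial_0(c-r\b)$$
has height less than $\b$. Uniqueness holds because $h(\partial_0\b)=\b$.

By uniqueness, the map $p\mapsto p'$ from $\cP$ to itself commutes with the action of $M$. Iterating it gives an infinite, strictly decreasing sequence
$$s(p)=\bigl(h(p),\,h(p'),\,h(p''),\dots\bigr)$$
in $G$, with $s(lp)=l\,s(p)$ for all $l\in M$.

\smallskip\noindent
\emph{Any two of these sequences have a common tail.} Let $p_1,p_2\in\cP$, and write $p_1-p_2=\partial_0c$. Perform the following step repeatedly: put $\b=\max\{h(p_1),h(p_2)\}$, and replace each $p_i$ of height $\b$ by $p_i'$.

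A step changes $c$ only by a multiple of $\b$, and afterwards $h(c)<\b$ by \eqref{height}. So its effect on $c$ is to delete $\b$, if it was present. When $h(p_1)\ne h(p_2)$ it was present, again by \eqref{height}. Since $c$ has finite support, this happens at only finitely many steps. At every later step the two chains have equal heights and both are lowered, as required.

\smallskip
Finally, fix $p\in\cP$ and write $s(p)=(\b_0,\b_1,\dots)$. Comparing $s(p)$ with $s(lp)$, we find for each $l\in M$ a unique integer $\nu(l)$ such that
$$l\b_i=\b_{i+\nu(l)}\qquad\text{for all large $i$.}$$
The map $\nu:M\to\Z$ is a homomorphism. It is injective, since $l\b_i=\b_i$ forces $l=1$. Hence $M$ is cyclic.
\end{proof}

\begin{rmk}
Taking $U$ and $V$ to be the single vertices $G_\lambda$ and $g^{-1}G_\mu$ recovers, for $m=1$, Brodski\u\i's theorem \cite{B84} that $G_\lambda\cap g^{-1}G_\mu g$ is cyclic unless $\lambda=\mu$ and $g\in G_\lambda$.
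\end{rmk}

\section{Completion of the proof of Theorem \ref{main}}\label{completion}

We keep the assumption $m=1$ and the notation of \S\ref{shortest}. Each cell $\b$ has one top edge $e(\b)$ of type $a$ and one top edge $f(\b)$ of type $b$. By \eqref{ab}, $e(\b)$ is never in $T$ and $f(\b)$ is never in $S$. Call $\b$ a \emph{bridge} if $e(\b)$ is in $S$ and $f(\b)$ is in $T$. Put
$$E=\{e(\b):\b\text{ is a bridge}\},$$
and let $S-E$ be the forest obtained from $S$ by deleting the open edges of $E$.

No cell has both $e(\b)$ and $f(\b)$ in $(S-E)\cup T$. So Proposition \ref{shift}, with $V=T$, shows that
\begin{equation}\label{suffices}
\text{if a component $U$ of $S-E$ is $L$-invariant, then $L$ is cyclic.}
\end{equation}
In particular we are done if there is no bridge. Suppose then that $\b_0$ is a bridge.

\begin{lem}\label{orbit}
The set $E$ is a single $L$-orbit.
\end{lem}

\begin{proof}
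Clearly $L$ permutes the bridges. Every cell has the form $x\b_0$ with $x\in G$. If $x\b_0$ is a bridge, then $xS$ and $S$ share the edge $e(x\b_0)$, while $xT$ and $T$ share the edge $f(x\b_0)$. Hence $xS=S$ and $xT=T$, so $x\in L$.
\end{proof}

\begin{lem}\label{trivial}
The component $U_0$ of $S-E$ that contains $v$ has trivial stabiliser in $L$.
\end{lem}

\begin{proof}
Suppose that $lU_0=U_0$ with $1\ne l\in L$. By Lemma \ref{onP}, possibly after inverting $l$, there is a cell $\b=x\b_0$ such that $e(\b)$ and $f(\b)$ both lie on $P=\sigma q\tau$. Note that $e(\b)$ is in $xS$ and $f(\b)$ is in $xT$.

The edge $e(\b)$ lies on $q$ or on $\sigma$, and in the second case $xS=S$, which contains $v$. So $xS$ meets $q$ in either case. Similarly $xT$ meets $q$. But the distance from $xS$ to $xT$ is $|q|$. Hence $xS$ meets $q$ only in one endpoint, and $xT$ meets it only in the other. In particular neither $e(\b)$ nor $f(\b)$ lies on $q$.

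Thus $e(\b)$ lies on $\sigma$ and $f(\b)$ lies on $\tau$. So $\b$ is a bridge, and $\sigma$ contains an edge of $E$. This is impossible, because $\sigma$ is the simple path in the tree $S$ between the vertices $lv$ and $v$ of the subtree $U_0$.
\end{proof}

Now collapse each component of $S-E$ to a point. The result is a tree with edge set $E$, on which $L$ acts without inversions. By Lemma \ref{orbit} there is one orbit of edges. The edge stabilisers are trivial, and by Lemma \ref{trivial} so is the stabiliser of the vertex $U_0$. We apply the structure theorem for groups acting on trees \cite[I.5.4]{Se}.

If there is one orbit of vertices, then $L$ is an HNN extension of the trivial group, so $L\cong\Z$. If there are two orbits, and $U$ is a vertex adjacent to $U_0$, then
$$L=\mathrm{Stab}_L(U_0)*\mathrm{Stab}_L(U)=\mathrm{Stab}_L(U),$$
and $L$ is cyclic by \eqref{suffices}. This completes the proof of Theorem \ref{graph}, and hence of Theorem \ref{main}. \hfill$\square$

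\end{document}
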